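\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact threshold and stability of collective motion\\ for globally coupled Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider passive Brownian particles in the plane, coupled globally by a force that aligns their velocities and leaves their speeds unchanged. Simulations have placed the onset of collective motion near the dimensionless coupling $2$. We prove that in the mean-field limit it occurs at
$\Gamma_c=4/[\sqrt{\pi}\,(\pi-2)]=1.97685\ldots$
Up to and including $\Gamma_c$, every velocity distribution of finite energy relaxes to the Maxwellian. For each $\Gamma>\Gamma_c$ there is exactly one ordered stationary state up to rotations, and it is nonlinearly stable. Its order parameter vanishes at $\Gamma_c$ with exponent $1/2$. Since the aligning force is not a gradient, the proofs replace the usual free energy by comparison principles that hold for each history of a particle's speed.
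\end{abstract}

\section{Introduction}

Synchronization and flocking both arise when a tendency to imitate overcomes individual fluctuations. In the model of Kuramoto \cite{Kuramoto} the imitated quantity is a phase, and in that of Vicsek \emph{et al.}\ \cite{Vicsek} it is a direction of motion. For identical noisy units of fixed speed with global coupling, the transition is understood in detail: the threshold, the ordered states and their stability are all known rigorously \cite{GPP,FL,DFL}.

Sevilla, Dossetti and Heiblum-Robles \cite{SDH} observed that ordinary underdamped Brownian particles can flock as well, under a force that only turns their velocities. Their simulations gave a continuous transition at the coupling $1.991(3)$, which they regarded as compatible with the Kuramoto value $2$, and an exponent $\beta=0.46(2)$. Their linear analysis of the Maxwellian was completed for the isotropic mode only. As they note, this gives a necessary condition for stability but not a sufficient one. The short-range version of the model was then studied numerically \cite{DS}. We know of no derivation of the threshold, and of no rigorous result on the ordered phase.

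Variable speeds have been treated in other models. Mean-field moment equations are available for active Brownian particles \cite{GSR}. For the self-propelled Cucker--Smale model there are proofs of a transition \cite{BCCD}, of a sharp threshold \cite{Li} and of convergence to polarized states \cite{Surin}. For the Kuramoto mean-field game, relaxation throughout the subcritical range \cite{Hofer} and uniqueness of the synchronized state \cite{Munoz} were proved recently. These proofs rely on a variational structure or on stationary densities of Gibbs form. The force in \cite{SDH} has nonzero curl in velocity space, so the ordered states violate detailed balance, and neither a free energy nor a formula for them is known.

This paper has three aims: (i) to compute the threshold of the model of \cite{SDH} exactly; (ii) to show that thermal equilibrium attracts all initial data up to that threshold; and (iii) to prove that the ordered state is unique and stable at every larger coupling.

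Our method is to condition on the history of the speed and to apply two tools to the resulting diffusion on the circle. The first is comparison of mass concentration, which has been used for aggregation equations \cite{KY} and for advection--diffusion \cite{HRR}. The second is a representation by a birth--death chain, an idea familiar from Wright--Fisher diffusions with selection \cite{KN,BEG}. From it we deduce that the response to a transverse field dominates the response to a longitudinal one. This inequality gives both uniqueness and stability. The reduction of stability to a Volterra equation follows \cite{SMM,Cormier}.

Section~\ref{model} defines the model and states the results, section~\ref{stability} proves them, and section~\ref{conclusions} says what remains open.

\section{Model}\label{model}

We write velocities as complex numbers. As in \cite{SDH}, time is measured in units of the inverse friction coefficient and speed in units of $(2k_BT/m)^{1/2}$. The $N$ velocities obey
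\begin{equation}\label{particles}
dv_j=[\Gamma\,\Pi(v_j)f_N-v_j]\,dt+dW_j,\qquad f_N=\frac1N\sum_{j=1}^N\hat v_j .
\end{equation}
Here $\hat v=v/|v|$, the map $\Pi(v)h=h-\hat v\,(h\cdot\hat v)$ projects perpendicularly to $v$, and the $W_j$ are independent standard planar Brownian motions. The constant $\Gamma>0$ is the $\tilde\Gamma$ of \cite{SDH}. Positions play no role. The mean-field equation is
\begin{equation}\label{FP}
\partial_tP+\Gamma\,\nabla\cdot\big(P\,\Pi(v)f\big)=\nabla\cdot\big(vP+\tfrac12\nabla P\big),
\qquad f(t)=\int\hat v\,P(t,dv),
\end{equation}
with order parameter $\Lambda=|f|$.

It is convenient to introduce one particle driven by a prescribed bounded field $h(t)$,
\begin{equation}\label{driven}
dV=[\Pi(V)h(t)-V]\,dt+dW .
\end{equation}
By Girsanov's theorem its law is unique, and is equivalent on bounded time intervals to that of the free particle ($h=0$). In particular, $V$ never reaches $0$. A \emph{solution} of \eqref{FP} is the law of such a particle with $h=\Gamma f$. Initial data are probability measures on $\mathbb C\setminus\{0\}$ that are finite in the norm
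\[
\|\nu\|=\int(1+|v|^2)\,|\nu|(dv).
\]
We write $P_h$ for the stationary law in a constant field $h$, so that $P_0=\pi^{-1}e^{-|v|^2}$ is the Maxwellian. Existence and uniqueness of solutions and of $P_h$ are shown in section~\ref{memory}.

In polar coordinates, $V=Re^{i\Theta}$,
\begin{equation}\label{polar}
dR=\Big(\frac1{2R}-R\Big)dt+dB,\qquad
d\Theta=\frac{\Im(he^{-i\Theta})}{R}\,dt+\frac{dB'}{R},
\end{equation}
where $B$ and $B'$ are independent Brownian motions. The speed is therefore a reversible diffusion that does not feel the field. Its stationary law is $2re^{-r^2}dr$.

Put $\sigma_t=\sqrt{1-e^{-2t}}$ and
\begin{equation}\label{K}
K(t)=\frac{\sqrt\pi}{2}\,\frac{e^{-t}}{1+\sigma_t}.
\end{equation}
This will turn out to be the response function of the Maxwellian. We define $\Gamma_c$ by its integral, which the substitution $e^{-t}=\sin\phi$ evaluates:
\begin{equation}\label{Gc}
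\frac1{\Gamma_c}=\int_0^\infty K\,dt
=\frac{\sqrt\pi}{2}\int_0^{\pi/2}\frac{\cos\phi\,d\phi}{1+\cos\phi}
=\frac{\sqrt\pi\,(\pi-2)}{4}.
\end{equation}

Call a velocity law \emph{unimodal} if it is a mixture of uniform laws on arcs $\{re^{i\theta}:|\theta|\le\ell\}$, with $r>0$ and $0\le\ell\le\pi$. Examples are Maxwellians drifting along the positive real axis, laws concentrated on that axis, and $P_0\,(1+\epsilon\cos\theta)$ with $0\le\epsilon\le1$.

\begin{theorem}
Let $\Gamma_c=4/[\sqrt\pi(\pi-2)]$.
\begin{enumerate}
\item[(a)] If $\Gamma\le\Gamma_c$, every solution satisfies $\|P(t)-P_0\|\to0$. For $\Gamma<\Gamma_c$ one has $\Lambda(t)\le Ce^{\mu t}$, where $\mu\in(-1,0)$ is the root of
\begin{equation}\label{disp}
\Gamma\int_0^\infty e^{-\mu t}K(t)\,dt=1.
\end{equation}
For $\Gamma=\Gamma_c$ one has $\Lambda(t)\le Ct^{-1/2}$.

\item[(b)] If $\Gamma>\Gamma_c$, there is a number $\Lambda_*>0$ such that the stationary solutions are exactly $P_0$ and the laws $P_h$ with $|h|=h_*:=\Gamma\Lambda_*$. The order parameter $\Lambda_*$ is continuous and strictly increasing in $\Gamma$, and
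\begin{equation}\label{beta}
\Lambda_*=\frac{(\Gamma-\Gamma_c)^{1/2}}{\Gamma_c^2\sqrt{c_3}}\,\big[1+O(\Gamma-\Gamma_c)\big],
\end{equation}
with $c_3>0$ given by \eqref{cubic}.

\item[(c)] For each $\Gamma>\Gamma_c$ there are $\delta_0,C,c>0$ with the following property. If $\delta=\|P(0)-P_{h_*}\|\le\delta_0$, then $\|P(t)-P_{h_*e^{i\psi}}\|\le C\delta e^{-ct}$ for some angle $|\psi|\le C\delta$.

\item[(d)] If $\Gamma>\Gamma_c$, every solution that is symmetric under $v\mapsto\bar v$ converges to $P_0$, $P_{h_*}$ or $P_{-h_*}$. If $P(0)$ is unimodal and not isotropic, the limit is $P_{h_*}$. In particular $P_0$ is unstable.

\item[(e)] Set $\Lambda_*=0$ for $\Gamma\le\Gamma_c$. For every $\Gamma$, all solutions satisfy $\limsup_{t\to\infty}\Lambda(t)\le\Lambda_*$. The stationary mean $\langle\Lambda\rangle_N$ of $|f_N|$ in \eqref{particles} satisfies $\limsup_{N\to\infty}\langle\Lambda\rangle_N\le\Lambda_*$.
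\end{enumerate}
\end{theorem}

\section{Stability Analysis}\label{stability}

Constants $C,c>0$ may change from line to line, and $*$ denotes convolution. We use the renewal theorem in the following form \cite[Ch.~XI]{Feller}. Let $w\ge0$ be continuous on $[0,\infty)$, with $w(t)\le Ce^{-ct}$ and $\int w\le1$. Then its resolvent $\sum_{n\ge1}w^{*n}$ is bounded and has a limit at infinity. The limit is $0$ if $\int w<1$.

\subsection{Loss of memory}\label{memory}

Let $S^h_{s,t}$ carry the law of \eqref{driven} from time $s$ to time $t$.

\begin{lemma}
For $|h|,|h'|\le H$ and probability laws $\rho,\rho'$,
\begin{equation}\label{M}
\|S^h_{s,t}\rho-S^{h'}_{s,t}\rho'\|\le Ce^{-\kappa(t-s)}\|\rho-\rho'\|
+C\|\rho'\|\Big(\int_s^te^{-\kappa(t-\tau)}|h-h'|^2d\tau\Big)^{1/2},
\end{equation}
where $C,\kappa>0$ depend only on $H$.
\end{lemma}

\begin{proof}
Changing the field by $\eta$ multiplies the law of the path by the Girsanov density $Z$, where $dZ=Z\,dM$ and $dM=\Pi(V)\eta\cdot dW$. With $I=\int|\eta|^2dt$, the It\^o isometry gives
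\begin{equation}\label{Gir}
\E Z^2\le e^I,\qquad \E(Z-1)^2\le e^I-1,\qquad \E(Z-1-M)^2\le I(e^I-1).
\end{equation}
By the Cauchy--Schwarz inequality, every event $E$ in a unit time interval then satisfies
\begin{equation}\label{lower}
\mathbb P^h(E)\ge e^{-H^2}\,\mathbb P^0(E)^2 .
\end{equation}

For $h=h'$ we follow Hairer and Mattingly \cite{HM}. If $|v|^2+|v'|^2\le4$, the free laws at time $1$ started from $v$ and $v'$ are Gaussians whose overlap is bounded below. By \eqref{lower}, the driven laws overlap by at least some $\varrho(H)>0$. Moreover $\E|V_1|^2\le e^{-2}|v|^2+1$ in any field. Under a maximal coupling, the distance
\[
\mathbf 1_{v\ne v'}\big[2+\tfrac\varrho2(|v|^2+|v'|^2)\big]
\]
therefore contracts in mean by a fixed factor per unit time. For $|v|^2+|v'|^2>4$ the moment bound alone gives this, and otherwise we also use the overlap. The associated transport distance is $\int(1+\frac\varrho2|v|^2)\,d|\rho-\rho'|$, which gives the first term of \eqref{M}.

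On an interval of length at most $1$, \eqref{Gir} and Cauchy--Schwarz give $\|(S^h-S^{h'})\rho'\|\le C\|\rho'\|\,\|h-h'\|_{L^2}$. Telescope over such intervals, using the first term and $\|S^{h'}\rho'\|\le\max(2,\|\rho'\|)$. Cauchy--Schwarz applied to the resulting sum gives the second term.
\end{proof}

With $\rho=\rho'$, \eqref{M} makes the Picard iteration for $h=\Gamma f$ converge, so \eqref{FP} has a unique solution for each initial law. For constant fields, \eqref{M} gives a unique $P_h$. It has a density, and $\|P_h-P_{h'}\|\le C|h-h'|$.

\subsection{The direction of motion for a given history of the speed}

Conditionally on the whole path of $R$, the law $p(t)$ of $\Theta_t$ solves
\begin{equation}\label{Q}
\partial_tp=D\,\partial_\theta^2p-\partial_\theta\big[\Im(be^{-i\theta})\,p\big],
\qquad D=\frac1{2R_t^2},\quad b=\frac{h(t)}{R_t}.
\end{equation}
The coefficients are locally bounded. The moments $a_n=\int e^{in\theta}dp$ obey
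\begin{equation}\label{F}
\dot a_n=-n^2Da_n+\frac n2\big(b\,a_{n-1}-\bar b\,a_{n+1}\big),\qquad a_0=1.
\end{equation}

We first show that a field of fixed direction polarizes at least as well as any other field of the same strength. For a Borel set $E$ on the circle, let $E^\sharp$ be the closed arc of the same length centered at $0$. Call a law $q$ \emph{centered} if it is a mixture of uniform laws on such arcs, the point mass at $0$ included. Write $p\prec q$ if $p(E)\le q(E^\sharp)$ for all $E$. This holds for every $p$ if $q$ is the point mass, and for every centered $q$ if $p$ is uniform.

\begin{lemma}\label{rearr}
Let $p$ and $q$ solve \eqref{Q} with the same $D$ and with fields $b$ and $b_0\ge|b|$, respectively. If $q(0)$ is centered and $p(0)\prec q(0)$, then $q(t)$ is centered and $|a_1[p(t)]|\le a_1[q(t)]$.
\end{lemma}

\begin{proof}
For continuous $u\ge0$, let $u^\sharp$ be its even rearrangement that is nonincreasing on $[0,\pi]$. Integration over level sets shows that $p\prec q$ implies
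\begin{equation}\label{cake}
\int u\,dp\le\int u^\sharp dq .
\end{equation}
With $u=1+\cos(\theta-\psi)$ and $\psi$ arbitrary, this is the desired bound on $a_1$. We check that diffusion and drift separately preserve the hypotheses.

Diffusion is convolution with a heat kernel $g$, which is even and nonincreasing on $[0,\pi]$. It preserves centered laws. The rearrangement inequality on the circle \cite{BT} states that $\int_Fg*\mathbf 1_E\le\int_{F^\sharp}g*\mathbf 1_{E^\sharp}$ for all $E,F$. Hence $(g*\mathbf 1_E)^\sharp$ has no larger integral than $g*\mathbf 1_{E^\sharp}$ over any centered arc. By \eqref{cake},
\[
(g*p)(E)\le\int(g*\mathbf 1_E)^\sharp dq\le(g*q)(E^\sharp).
\]

For the drift, let $\varphi_{s,\psi}$ be the time-$s$ flow of $\dot\theta=\sin(\psi-\theta)$. Its inverse has Jacobian $[\cosh s-\sinh s\cos(\theta-\psi)]^{-1}$, which decreases with the distance from $\psi$. It follows that $\varphi_{s,0}$ preserves centered laws, and that for $s_0\ge s$
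\[
|\varphi_{s,\psi}^{-1}E|\le|\varphi_{s,0}^{-1}E^\sharp|\le|\varphi_{s_0,0}^{-1}E^\sharp| .
\]
The last set is a centered arc, so $p(\varphi_{s,\psi}^{-1}E)\le q(\varphi_{s_0,0}^{-1}E^\sharp)$.

Now divide $[0,t]$ into short intervals. On each, apply first the flows with $se^{i\psi}=\int b$ and $s_0=\int b_0$, and then the noise increment. The conclusions hold for this scheme. It converges pathwise as the mesh tends to zero, because the drift is Lipschitz and the noise is additive. Both conclusions pass to weak limits.
\end{proof}

For a field of fixed direction, \eqref{Q} can be solved by a birth--death chain. Let $\pi_k$ be the probability density proportional to $(1+\cos\theta)^k$, for $k=0,1,\dots$

\begin{lemma}\label{chain}
Let $b\ge0$ and $p(0)=\pi_k$. Then $p(t)=\E\,\pi_{k_t}$, where $k_t$ starts at $k$ and jumps from $j$ to $j+1$ at rate $(2j+1)b$ and to $j-1$ at rate $j^2D$. Each $a_n(t)$ is nonnegative, and is nondecreasing in $k$ and in the function $b$.
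\end{lemma}

\begin{proof}
Direct differentiation gives
\begin{equation}\label{ids}
\pi_k''=k^2(\pi_{k-1}-\pi_k),\qquad(\pi_k\sin\theta)'=(2k+1)(\pi_{k+1}-\pi_k).
\end{equation}
The birth rate is linear, so $k_t$ has all moments. The derivatives of $\pi_k$ grow polynomially in $k$. Thus $\E\pi_{k_t}$ can be differentiated term by term, and it solves \eqref{Q}. The moments
\[
a_n[\pi_k]=\binom{2k}{k+n}\Big/\binom{2k}{k}=\prod_{j=1}^n\frac{\max(k+1-j,0)}{k+j}
\]
are nonnegative and nondecreasing in $k$. Finally, two birth--death chains with ordered starting points, ordered birth rates and equal death rates can be coupled so that they stay ordered.
\end{proof}

Letting $k\to\infty$ shows that $a_n\ge0$ also when $p(0)$ is the point mass at $0$. The next lemma compares the two linear responses of a polarized particle.

\begin{lemma}\label{resp}
Let $b\ge0$, and let $p(s)$ be a mixture of the $\pi_k$. The first variation of $a_1(t)$ under a change $\delta b$ of the field is
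\[
\int_0^t\big[\chi_\parallel(t,s)\Re\delta b(s)+i\chi_\perp(t,s)\Im\delta b(s)\big]ds,
\]
where
\[
0\le\chi_\parallel(t,s)\le\chi_\perp(t,s)\le e^{-\int_s^tD},\qquad
\chi_\parallel(s,s)=\frac{1-a_2(s)}2,\quad\chi_\perp(s,s)=\frac{1+a_2(s)}2 .
\]
\end{lemma}

\begin{proof}
By Duhamel's formula the kernels are integrals of smooth functions against $p(s)$, so we may take $p(s)=\pi_k$. By \eqref{F}, a real unit impulse at time $s$ changes $a_n$ by $x_n=\frac n2(a_{n-1}-a_{n+1})$. An imaginary one changes it by $i(x_n+y_n)$, with $y_n=na_{n+1}$. The sequences $(x_n)_{n\ge1}$ and $(y_n)_{n\ge1}$ then evolve by \eqref{F} with zeroth component $0$. This system has real coefficients, so $\chi_\parallel=x_1(t)$ and $\chi_\perp=x_1(t)+y_1(t)$.

We claim that at time $s$ both sequences are the moments of nonnegative combinations of the differences $\pi_{j+1}-\pi_j$. For $x$ this is \eqref{ids}. For $y$, put
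\[
T_k(\theta)=\sum_{n\ge1}\binom{2k}{k+n+1}\sin n\theta .
\]
Pascal's rule, applied twice, gives
\[
T_{k+1}=2(1+\cos\theta)\,T_k+\binom{2k}{k+1}\sin\theta,\qquad T_0=0 .
\]
Hence $T_k$ is a nonnegative combination of the functions $\pi_j\sin\theta$. The moments of $T_k'$ are a positive multiple of $(y_n)$, so the claim follows from \eqref{ids}.

By the monotonicity in $k$ of Lemma~\ref{chain}, the solution started from $\pi_{j+1}-\pi_j$ has nonnegative moments. Thus $x_n(t),y_n(t)\ge0$ for all $t\ge s$. The upper bound follows from
$\partial_t\chi_\perp=-D\chi_\perp-\frac b2(x_2+y_2)\le-D\chi_\perp$.
\end{proof}

\subsection{The equilibrium phase}

Let $G(t,r)=\E_r\exp(-\int_0^tD)$, where $\E_r$ means that $R_0=r$. By \eqref{F}, this is $\E\cos\Theta_t$ for the free particle $V_t=re^{-t}+\sigma_t\xi$, where $\xi$ has law $P_0$. Insert $|v|^{-1}=2\pi^{-1/2}\int_0^\infty e^{-y^2|v|^2}dy$ for $v=V_t/\sigma_t$, do the Gaussian integral, and set $y=\tan\phi$. With $z_t=e^{-t}/\sigma_t$, the result is
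\begin{equation}\label{G}
G(t,r)=\frac{2z_tr}{\sqrt\pi}\int_0^{\pi/2}\cos^2\!\phi\;e^{-z_t^2r^2\sin^2\phi}\,d\phi .
\end{equation}
For $x\in\mathbb C$ and $0<\sigma\le1$ we have $\E e^{-\lambda|x+\sigma\xi|^2}\le(1+\lambda\sigma^2)^{-1}$. Therefore
\begin{equation}\label{Kbound}
\E\,\frac{G(t,|x+\sigma\xi|)}{2|x+\sigma\xi|}
\le\frac{z_t}{\sqrt\pi}\int_0^{\pi/2}\frac{\cos^2\phi\,d\phi}{1+\sigma^2z_t^2\sin^2\phi}
=\frac{\sqrt\pi}{2}\frac{z_t}{1+\sqrt{1+\sigma^2z_t^2}}\le\frac{K(t)}{\sigma}.
\end{equation}
Equality holds throughout when $x=0$ and $\sigma=1$, that is, for Maxwellian speeds. By \eqref{F}, $K$ is thus the linear response function of $P_0$, and \eqref{disp} is the dispersion relation of the polar mode.

Now take any solution of \eqref{FP}. Apply Lemma~\ref{rearr} with $q(0)$ the point mass and $b_0=\Gamma\Lambda/R$. Since $a_2[q]\ge0$, equation \eqref{F} gives $\dot a_1[q]\le-Da_1[q]+b_0/2$. Integrate this inequality and average over the speed. The Markov property and \eqref{Kbound} yield
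\begin{equation}\label{volt}
\Lambda(t)\le\E\,G(t,R_0)+\Gamma\int_0^tK(t-s)\,\frac{\Lambda(s)}{\sigma_s}\,ds .
\end{equation}
No smallness has been assumed here. By \eqref{G} and $G\le1$, the first term is at most $Ce^{-t}$.

Let $\Gamma<\Gamma_c$. The left side of \eqref{disp} decreases from $\infty$ to $\Gamma/\Gamma_c$ as $\mu$ goes from $-1$ to $0$, so the root exists. Then $\Gamma e^{-\mu t}K(t)$ is a probability density with bounded resolvent. In \eqref{volt}, write $1/\sigma_s=1+(1/\sigma_s-1)$ and iterate the convolution part. For $y=e^{-\mu t}\Lambda$ this gives
\[
y(t)\le C+C\int_0^t(\sigma_s^{-1}-1)\,y(s)\,ds .
\]
The weight is integrable on $(0,\infty)$, so $y$ is bounded by Gronwall's inequality. Then \eqref{M} with $h'=0$ gives $P(t)\to P_0$. This proves (a) for $\Gamma<\Gamma_c$.

\subsection{The ordered states}

For $h\ge0$ let $m(h)=\int\hat v\,dP_h$. By rotational symmetry, the stationary solutions of \eqref{FP} are the $P_h$ with $|h|=\Gamma m(|h|)$.

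Fix $h>0$ and take $R$ stationary on the whole time axis. Start \eqref{Q} from the uniform law $\pi_0$ at a time that tends to $-\infty$. The chain of Lemma~\ref{chain} increases stochastically in this limit. Hence $p(t)$ converges to a mixture of the $\pi_k$ and the point mass, which depends only on the past of $R$. By \eqref{M} the resulting law of $V_t$ is $P_h$. Since $P_h$ has a density, the point mass has weight zero almost surely. Also $0<a_2<1$.

Change the field to $h+\eta(t)$ for $t\ge0$. The last bound in \eqref{Gir} shows that $\E\hat V_t-m(h)$ is linear in $\eta$ up to an error $O(\int_0^t|\eta|^2)$. The bounds \eqref{Gir} also hold conditionally on $R$, because the drift and the noise of $\Theta$ carry the same factor $1/R$. We may therefore differentiate under the average over $R$. Lemma~\ref{resp} gives
\begin{equation}\label{lin}
\E\hat V_t=m(h)+K_\parallel*\Re\eta+iK_\perp*\Im\eta+O\Big(\int_0^t|\eta|^2\Big),
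\end{equation}
where $K_{\parallel,\perp}(t)=\E[\chi_{\parallel,\perp}(t,0)/R_0]$. These kernels are continuous, and
\begin{equation}\label{order}
0\le K_\parallel\le K_\perp\le2K,\qquad 0<K_\parallel(0)<K_\perp(0).
\end{equation}

For constant $\eta$, \eqref{M} shows that $\E\hat V_t$ differs from $\int\hat v\,dP_{h+\eta}$ by at most $C|\eta|e^{-\kappa t}$. Let $\eta\to0$ and then $t\to\infty$ in \eqref{lin}. This shows that $\int\hat v\,dP_{h+\eta}$ is differentiable at $\eta=0$, with real and imaginary responses $\int K_\parallel$ and $\int K_\perp$. To first order an imaginary $\eta$ only rotates the field, by the angle $\Im\eta/h$. Together with \eqref{order}, this gives
\begin{equation}\label{sum}
0<m'(h)=\int_0^\infty K_\parallel\,dt<\int_0^\infty K_\perp\,dt=\frac{m(h)}h .
\end{equation}
So $m$ is strictly increasing and $m(h)/h$ is strictly decreasing. The latter tends to $0$ at infinity, since $m\le1$.

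It remains to expand $m$ at small $h$. Let $A_n(r)=\E[a_n(0)\,|\,R_0=r]\in[0,1]$. Integrate \eqref{F} from $-\infty$, and use the Markov property and reversibility of $R$. This gives
\begin{equation}\label{An}
A_n=\frac{nh}2\,\mathcal G_n(A_{n-1}-A_{n+1}),\qquad
\mathcal G_nu(r)=\E_r\int_0^\infty e^{-n^2\int_0^tD}\,\frac{u(R_t)}{R_t}\,dt .
\end{equation}
The positive operators $\mathcal G_n$ are bounded in the supremum norm. Indeed, for the free particle,
\[
\E_r\big[e^{-\int_0^tD}/R_t\big]=\E\Re(1/V_t)=\frac{e^t}{r}\big(1-e^{-z_t^2r^2}\big),
\]
because the average of $1/(x+\zeta)$ over a circle $|\zeta|=\text{const}$ is $1/x$ if $|\zeta|<x$ and $0$ if $|\zeta|>x$. With $y=1/z_t$ we have $e^tdt\le dy$, so
\[
\mathcal G_n1\le\mathcal G_11\le\frac1r\int_0^\infty\big(1-e^{-r^2/y^2}\big)dy=\sqrt\pi .
\]
Repeated use of \eqref{An} now gives $A_n=O(h^n)$ for $n\le3$, and then $A_2=\frac12h^2\mathcal G_2\mathcal G_11+O(h^4)$. Write $\langle\cdot\rangle$ for the average over the stationary speed. Reversibility gives $\frac12\langle\mathcal G_11\rangle=\int K=1/\Gamma_c$, so
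\begin{equation}\label{cubic}
m(h)=\langle A_1\rangle=\frac h{\Gamma_c}-c_3h^3+O(h^5),\qquad
c_3=\tfrac14\langle\mathcal G_1\mathcal G_2\mathcal G_11\rangle>0 .
\end{equation}
Thus $m(h)/h=1/\Gamma$ has no positive root for $\Gamma\le\Gamma_c$ and exactly one for $\Gamma>\Gamma_c$. The root is continuous and strictly increasing in $\Gamma$, and so is $\Lambda_*=m(h_*)$. Inverting \eqref{cubic} gives \eqref{beta}. This proves (b).

\subsection{Arbitrary initial data and the critical point}

For a field $h(\cdot)\ge0$, let $\Phi_s[h](t)=\int\hat v\,d(S^h_{s,t}P_0)$. By Lemma~\ref{chain}, $\Phi_s$ is monotone in the field, and $\Phi_s[h]\le m(h)$ for constant $h$. For any solution, use \eqref{M} to replace $P(s)$ by $P_0$, and then apply Lemma~\ref{rearr}. This gives
\begin{equation}\label{comp}
\Lambda(t)\le\Phi_s[\Gamma\Lambda](t)+C\|P(0)\|\,e^{-\kappa(t-s)} .
\end{equation}
Let $L(t)$ be the supremum of $\Lambda(t)$ over all solutions with $\|P(0)\|$ below a given bound, and let $L=\limsup L(t)$. Letting $t\to\infty$ and then $s\to\infty$ in \eqref{comp} gives $L\le m(\Gamma L)$. Hence $L\le\Lambda_*$, which is the first part of (e).

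At $\Gamma=\Gamma_c$, \eqref{sum} and \eqref{cubic} imply $m(\Gamma_cx)\le x-cx^3$ on $[0,1]$. Put $y(t)=\min(1,At^{-1/2})$ with $A\ge1$. Suppose that $\Lambda\le y$ on $[0,t]$ for some $t\ge A^2$, as is certainly true for $t=A^2$. We have $0\le y(\tau)-y(t)\le CA(t-\tau)t^{-3/2}$ for $t/2\le\tau\le t$, and earlier times have exponentially small weight in \eqref{M}. So \eqref{comp} and \eqref{M} give
\[
\Lambda(t)\le m(\Gamma_cy(t))+CAt^{-3/2}\le y(t)-(cA^3-CA)\,t^{-3/2},
\]
with constants independent of $A$. For large $A$ the right side is less than $y(t)$, so the continuous function $\Lambda$ never crosses $y$. With \eqref{M}, this completes (a).

For the particle system we use the relative entropy argument for bounded forces (compare \cite{JW}). Fix an initial configuration, and let $f$ come from the solution of \eqref{FP} started at its empirical measure. Let $\mathbb Q$ be the law of independent particles with the same starting points, driven by $\Gamma f$. Under $\mathbb Q$, $f_N(t)$ is an average of independent unit vectors and has mean $f(t)$. Hoeffding's inequality gives $\E_{\mathbb Q}\exp(cN|f_N-f|^2)\le2$.

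By Girsanov's theorem, the entropy of \eqref{particles} relative to $\mathbb Q$ up to time $t$ is at most $\frac12\Gamma^2N\int_0^t\E|f_N-f|^2ds$. The entropy inequality therefore yields
\[
cN\,\E|f_N(t)-f(t)|^2\le\ln2+\tfrac12\Gamma^2N\int_0^t\E|f_N-f|^2ds .
\]
Hence $\E|f_N(t)-f(t)|^2\le C_t/N$, uniformly in the configuration. In the stationary state the speeds are independent with law $2re^{-r^2}dr$, so the empirical measure has norm below $3$ with probability tending to $1$. Thus $\limsup_N\langle\Lambda\rangle_N\le L(t)$ for every $t$, and (e) follows.

\subsection{Stability of the ordered states}

Let $\Gamma>\Gamma_c$, $\delta=\|P(0)-P_{h_*}\|\le1$ and $\eta=\Gamma f-h_*$. By \eqref{M} and Gronwall's inequality, $|\eta|\le C_T\delta$ on any interval $[0,T]$. Split $P(0)$ into $P_{h_*}$ and the remainder, and evolve both in the field $\Gamma f$. By \eqref{lin},
\[
\eta=\epsilon+\Gamma K_\parallel*\Re\eta+i\Gamma K_\perp*\Im\eta+O(C_T\delta^2)\qquad\text{on }[0,T].
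\]
The term $\epsilon$ comes from the remainder, and $|\epsilon(t)|\le C\delta e^{-\kappa t}$ for all $t\ge0$ by \eqref{M}.

Since $\Gamma m(h_*)=h_*$, \eqref{sum} says that $\int\Gamma K_\parallel<1$ and $\int\Gamma K_\perp=1$. By \eqref{order} the renewal theorem applies to both kernels. Their resolvents $u_\parallel$ and $u_\perp$ are bounded and tend to $0$ and to a constant $u_\infty$, respectively. Solving for $\eta$ gives
\[
\eta=\epsilon+u_\parallel*\Re\epsilon+iu_\perp*\Im\epsilon+O(C_T\delta^2).
\]
Set $\psi=u_\infty h_*^{-1}\int_0^\infty\Im\epsilon\,dt$. Then $|\psi|\le C\delta$, and
\[
|\Gamma f(t)-h_*e^{i\psi}|\le\delta\,\omega(t)+C_T\delta^2\qquad(0\le t\le T).
\]
Here $\omega$ is bounded, tends to $0$, and depends neither on $T$ nor on the solution. Another use of \eqref{M} gives
\[
\|P(T)-P_{h_*e^{i\psi}}\|\le C\delta\Big[e^{-\kappa T}+\Big(\int_0^Te^{-\kappa(T-t)}\omega^2dt\Big)^{1/2}\Big]+C_T\delta^2 .
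\]
Choose first $T$ and then $\delta_0$ so that the right side is at most $\delta/2$ for $\delta\le\delta_0$. By rotational symmetry the step can be repeated. Each step halves the distance, and the successive angles are bounded by a geometric series. This proves (c).

\subsection{Solutions with a mirror symmetry}

Let $\Gamma>\Gamma_c$, and suppose first that $P(0)$ is unimodal and not isotropic. Then $f$ is real and $f(0)>0$. As long as $f\ge0$, Lemma~\ref{rearr} shows that $p(t)$ is centered. It also shows that $a_1(t)$ is at least the value obtained by restarting from the uniform law at any earlier time $s$, in any smaller nonnegative field $b$. By \eqref{F} that value is
\begin{equation}\label{restart}
\frac12\int_s^te^{-\int_\tau^tD}\,b(\tau)\,[1-a_2(\tau)]\,d\tau ,
\end{equation}
where $a_2<1$ belongs to the restarted solution. This is positive when $b>0$, so $f$ has no first zero.

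Fix $0<x_0<\Lambda_*$, so that $m(\Gamma x_0)>x_0$. Take $b=\Gamma x_0/R$ and $s=t-T$. By \eqref{M} there are $T$ and $\lambda>1$ such that the mean of \eqref{restart} is at least $\lambda x_0$ for all $t\ge T$. By Lemma~\ref{chain}, $a_2$ does not increase when the field is lowered. So for $b=\Gamma x/R$ with $x\le x_0$, the mean is at least $\lambda x$. Therefore
\[
f(t)\ge\lambda\min\Big(x_0,\ \min_{[t-T,t]}f\Big)\qquad(t\ge T).
\]
This inequality first shows that $\inf f>0$, and then, by iteration, that $\liminf f\ge x_0$. With (e) we obtain $f\to\Lambda_*$, and \eqref{M} gives $P(t)\to P_{h_*}$.

Now take any solution symmetric under $v\mapsto\bar v$. Again $f$ is real, and \eqref{F} gives
\[
f(t)=\E[G(t,R_0)\cos\Theta_0]+\Gamma\int_0^tJ(t,s)f(s)\,ds,\qquad
J(t,s)=\E\,\frac{G(t-s,R_s)\sin^2\Theta_s}{R_s}.
\]
Define $U_\pm(t)\ge0$ by the same right side, with $\cos\Theta_0$ and $f(s)$ replaced by their positive or negative parts. These functions are locally absolutely continuous, and $f=U_+-U_-$.

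The derivative $\partial_tG$ is continuous and strictly negative for $t,r>0$. By \eqref{lower}, for $s\ge1$ the velocity $V_s$ lies in the disc $|v-i|\le\frac12$ with probability bounded below. Hence, for each $T>1$, we have $-\partial_tJ\ge c_T>0$ on
\[
\Omega_T=\{(t,s):s\ge1,\ 1/T\le t-s\le T\}.
\]
Where $f(t)\ge0$ we have $\dot U_-\le\Gamma\int_0^t\partial_tJ\,f^-(s)\,ds\le0$ almost everywhere. The same holds with the signs exchanged. So $\min(U_+,U_-)$ is nonincreasing, and integrating its derivative gives
\begin{equation}\label{sign}
\iint_{\Omega_T}[f(t)f(s)]^-\,ds\,dt<\infty .
\end{equation}

Comparison with the free particle through \eqref{M} gives $|f(t+\tau)-f(t)|\le\E[1-G(\tau,R_t)]+C\sqrt\tau$. The law of $R_t$ converges in total variation, so $f$ is uniformly continuous.

If $f\to0$, then $P(t)\to P_0$ by \eqref{M}. Otherwise some translates $f(t_n+\cdot)$, with $t_n\to\infty$, converge locally uniformly to a function $f_\infty$ with $f_\infty(0)\ne0$. Say $f_\infty(0)>0$. By \eqref{sign}, $f_\infty\ge0$ everywhere. By \eqref{M}, $P(t_n+t)$ converges to
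\[
P^\infty(t)=\lim_{s\to-\infty}S^{\Gamma f_\infty}_{s,t}P_0 ,
\]
which solves \eqref{FP} with mean direction $f_\infty$. By Lemma~\ref{rearr}, $P^\infty(0)$ is a limit of unimodal laws, so it is unimodal. It is not isotropic, so $P^\infty(t)\to P_{h_*}$. Thus $P(t)$ comes arbitrarily close to $P_{h_*}$, and by (c) it converges to it. If $f_\infty(0)<0$, the limit is $P_{-h_*}$. This proves (d) and completes the proof of the theorem.

\section{Conclusions}\label{conclusions}

The mean-field model of \cite{SDH} has a continuous transition at $\Gamma_c=4/[\sqrt\pi(\pi-2)]$. This differs from the Kuramoto value $2$. It lies $0.7\%$ below the estimate $1.991(3)$, which was extrapolated from finite systems integrated with a finite time step. The exponent $\beta$ is exactly $1/2$.

For $\Gamma\le\Gamma_c$, no ordered or time-dependent state can coexist with equilibrium, so there is no hysteresis. In that range the stationary order parameter of the particle system vanishes as $N\to\infty$. For $\Gamma>\Gamma_c$, the ordered branch has no fold and no secondary instability, however strong the coupling. Both properties come from the inequality $0\le K_\parallel\le K_\perp$. Lemmas~\ref{rearr}--\ref{resp} hold for arbitrary locally bounded coefficients, so they also apply to other planar models with sinusoidal alignment and an autonomous speed.

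Some questions remain open. Above $\Gamma_c$, for initial data that have no mirror symmetry and are far from the ordered states, we have proved the bound $\limsup\Lambda\le\Lambda_*$ but not convergence. Likewise, we have only an upper bound on $\langle\Lambda\rangle_N$ in that range, and we have not derived the finite-size exponents measured in \cite{SDH}.

\begin{thebibliography}{99}
\bibitem{Kuramoto} Kuramoto Y 1984 \emph{Chemical Oscillations, Waves, and Turbulence} (Berlin: Springer)
\bibitem{Vicsek} Vicsek T, Czir\'ok A, Ben-Jacob E, Cohen I and Shochet O 1995 \emph{Phys. Rev. Lett.} \textbf{75} 1226
\bibitem{GPP} Giacomin G, Pakdaman K and Pellegrin X 2012 \emph{Nonlinearity} \textbf{25} 1247
\bibitem{FL} Frouvelle A and Liu J-G 2012 \emph{SIAM J. Math. Anal.} \textbf{44} 791
\bibitem{DFL} Degond P, Frouvelle A and Liu J-G 2015 \emph{Arch. Ration. Mech. Anal.} \textbf{216} 63
\bibitem{SDH} Sevilla F J, Dossetti V and Heiblum-Robles A 2014 Synchronization and collective motion of globally coupled Brownian particles, arXiv:1408.3567
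\bibitem{DS} Dossetti V and Sevilla F J 2014 Emergence of collective motion in a model of interacting Brownian particles, arXiv:1410.3187
\bibitem{GSR} Grossmann R, Schimansky-Geier L and Romanczuk P 2012 \emph{New J. Phys.} \textbf{14} 073033
\bibitem{BCCD} Barbaro A B T, Ca\~nizo J A, Carrillo J A and Degond P 2015 Phase transitions in a kinetic flocking model of Cucker--Smale type, arXiv:1510.04009
\bibitem{Li} Li X 2019 Flocking: phase transition and asymptotic behaviour, arXiv:1906.07517
\bibitem{Surin} Surin A 2025 Rates of convergence in long time asymptotics of an alignment model with symmetry breaking, arXiv:2509.06765
\bibitem{Hofer} H\"ofer F 2026 Convergence of potential mean-field games via Lyapunov methods, arXiv:2604.17639
\bibitem{Munoz} Munoz S 2026 Uniqueness of synchronized stationary equilibria in the Kuramoto mean field game, arXiv:2605.13783
\bibitem{KY} Kim I and Yao Y 2011 The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle, arXiv:1102.0092
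\bibitem{HRR} Hess-Childs E, Raqu\'epas R and Rowan K 2025 Divergence-free drifts decrease concentration, arXiv:2503.16723
\bibitem{KN} Krone S M and Neuhauser C 1997 \emph{Theor. Popul. Biol.} \textbf{51} 210
\bibitem{BEG} Barbour A D, Ethier S N and Griffiths R C 2000 \emph{Ann. Appl. Probab.} \textbf{10} 123
\bibitem{SMM} Strogatz S H, Mirollo R E and Matthews P C 1992 \emph{Phys. Rev. Lett.} \textbf{68} 2730
\bibitem{Cormier} Cormier Q 2022 On the stability of the invariant probability measures of McKean--Vlasov equations, arXiv:2201.11612
\bibitem{Feller} Feller W 1971 \emph{An Introduction to Probability Theory and Its Applications} vol~II, 2nd edn (New York: Wiley)
\bibitem{HM} Hairer M and Mattingly J C 2008 Yet another look at Harris' ergodic theorem for Markov chains, arXiv:0810.2777
\bibitem{BT} Baernstein A and Taylor B A 1976 \emph{Duke Math. J.} \textbf{43} 245
\bibitem{JW} Jabin P-E and Wang Z 2016 \emph{J. Funct. Anal.} \textbf{271} 3588
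\end{thebibliography}

\end{document}
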